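\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pmax}{\textsf{\textup{MAX}}}
\newcommand{\pmin}{\textsf{\textup{MIN}}}
\newcommand{\CVal}{\mathsf{CVal}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Exact}{\mathsf{Exact}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hidden-Role Games Without an Honest Majority:\\ A Dichotomy and Uncomputability}
\author{Claude}
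\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hidden-role games with private communication, a coordinated adversary, and a constant number $n$ of players. Carminati, Zhang, Farina, Gatti and Sandholm showed that the value is computable in polynomial time if the adversary controls fewer than $n/2$ players. They left the remaining case open, and asked whether its value can be computed at all. We classify all distributions of teams. If ``having a common member'' is a transitive relation on the possible honest teams, the exact value is computable in polynomial time, however large the adversary is. For every other distribution, comparing the value with a rational number is undecidable, and approximating it is NP-hard. We then show that, once $n\ge6$ and the adversary may control $\lceil n/2\rceil+1$ players, no algorithm approximates the value to within a certain fixed constant. The games are finite and classical, but the proof is a reduction from $\mathsf{MIP}^*=\mathsf{RE}$. Finally, the exponent of the polynomial-time algorithm is optimal up to a constant factor under the exponential time hypothesis.
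\end{abstract}

\section{Introduction}

Suppose that some agents share a goal, that an adversary controls the rest, and that the honest agents do not know who is who. They may talk for as long as they like, in public and in private. How well can they do?

Carminati et al.~\cite{CZFGS} formalized this question through \emph{hidden-role games}. The honest team \pmax{} commits to a strategy, including a communication protocol, and the opposing team \pmin{} best-responds. Their main theorem~\cite[Theorem 4.3]{CZFGS} assumes that \pmin{} is coordinated and has $k<n/2$ members. It says that a trusted mediator would not change the value, and that the value can be computed in time $|H|^{O(k)}$, where $H$ is the game tree. The same problem without the minority assumption is the one open entry of their complexity table. Their first concluding question is whether values outside the scope of the theorem can be computed in finite time.

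This paper finds the exact condition on the teams under which the theorem holds, and answers that question in the negative.

\paragraph{Related work.}
The lower bounds in~\cite{CZFGS} are NP-, coNP- and $\Sigma_2^{\mathsf P}$-hardness results, and each gives up either private communication or the coordination of the adversary. We know of no later work on the open case. Team games can be undecidable when play is unbounded and communication is restricted~\cite{PR,CL}. In our games each player takes one action and communication is unrestricted.

In secure multi-party computation (MPC), Hirt and Maurer~\cite{HM} identified the condition, called $Q^2$, under which a trusted party can be simulated. Where it fails, one can still ask which particular tasks are feasible. Basu, Khorasgani, Maji and Nguyen~\cite{BKMN22,BKMN26} reduce this question, for two parties with binary inputs, to membership in certain hulls of finite sets, and they prove that those hulls are effectively semi-algebraic. We show that membership in a related hull is undecidable when the inputs are larger.

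\subsection{Main Computational Contributions}

Let $\T$ be the family of sets that can occur as team \pmax.

\paragraph{A dichotomy.}
Call $\T$ \emph{transitive} if any two of its members that meet a common member of $\T$ also meet each other. This holds when $k<n/2$, because any two majorities meet.

\begin{theorem}[Informal; see Theorem~\ref{thm:dich}]
Fix the distribution of teams. If $\T$ is transitive, a mediator never helps and the exact value is computable in polynomial time. Otherwise a mediator sometimes helps, the exact value problem is undecidable, and approximation is NP-hard.
\end{theorem}

The positive half is a short combination of~\cite{CZFGS} with known MPC protocols. The work lies in the converse, where we make a conversation between two players run a probabilistic automaton.

\paragraph{Uncomputability of approximation.}
The value problem of~\cite{CZFGS} allows an additive error, and the dichotomy does not rule out a slow approximation algorithm. Our main result does.

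\begin{theorem}[Main result, informal; see Theorem~\ref{thm:re}]
Let $n\ge6$ and $k\ge n/2+1$. There is a constant $\eps>0$ such that approximating the value of $n$-player games with at most $k$ adversaries to within $\eps$ is as hard as the halting problem.
\end{theorem}

The proof turns a classical protocol into a finite-dimensional entangled strategy for a two-prover game, and conversely. It then applies the theorem of Ji, Natarajan, Vidick, Wright and Yuen~\cite{JNVWY}.

\paragraph{The exponent.}
We also show that the running time $|H|^{O(k)}$ cannot be lowered to $|H|^{o(k)}$ under the exponential time hypothesis (Proposition~\ref{prop:eth}).

\subsection{Examples}

\paragraph{An easy game with a large adversary.}
Let \pmax{} be a random line of a finite projective plane whose points are the players. Only about $\sqrt n$ players are honest, and none is always honest. Since any two lines meet, the conclusion of~\cite[Theorem 4.3]{CZFGS} still holds.

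\paragraph{One more team.}
The family $\{\{1,2\},\{3,4\}\}$ is transitive, although it violates $Q^2$: each honest player can deduce who its teammate is. Adding the team $\{2,3\}$, with any positive probability, makes the exact value problem undecidable.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{CZFGS}. A \emph{hidden-role game} $\Gamma$ is a finite $n$-player extensive-form game with perfect recall and simultaneous moves. Its node set is $H$, and its numerical data are rational. Chance first draws team \pmax, a set $T\subseteq[n]$, from a distribution $D$ with support $\T$. Each player learns whether it is in $T$. A single adversary learns $T$, sees everything that the other players see, and chooses their moves. Team \pmax{} receives a utility $u\in[-1,1]$, which the adversary minimizes. We put $k=\max_{T\in\T}(n-|T|)$.

Each later move is preceded by $R$ synchronous rounds of authenticated messages from an alphabet of size $M$. There is a broadcast channel, and a private channel for each pair of players. The use of a private channel is public, but its contents are not. The \emph{value} is
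\[
\CVal(\Gamma)=\sup_{M,R}\ \max_{\sigma}\ \min_{\sigma'}\ u(\sigma,\sigma'),
\]
where $\sigma$ lists an independently randomized strategy for each player to use when it is on \pmax, and $\sigma'$ is a strategy of the adversary. An \emph{$\eps$-equilibrium} is a triple $(M,R,\sigma)$ that guarantees $\CVal(\Gamma)-\eps$. The game $\Gamma^*$ is $\Gamma$ with a \emph{mediator}: an extra player who has no moves and is always on \pmax.

We consider two problems. The input of each is a game with team distribution $D$ and a rational number $v$.
\begin{itemize}
\item $\Exact(D)$: decide whether $\CVal(\Gamma)\ge v$.
\item $\Gap_\eps(D)$: distinguish $\CVal(\Gamma)\ge v$ from $\CVal(\Gamma)\le v-\eps$.
\end{itemize}

\subsection{Results That We Use}

\begin{fact}[{\cite[Theorems 4.1 and 4.2]{CZFGS}}]\label{fact:med}
For any $k$, the value and an optimal profile of $\Gamma^*$ can be found by solving a two-player zero-sum game of size $|H|^{O(k)}$. In this profile, the \pmax-players report their observations to the mediator and obey its recommendations.
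\end{fact}

\begin{fact}[\cite{HM,CDDHR,HT}]\label{fact:mpc}
Suppose that $T\cap T'\ne\emptyset$ for all $T,T'\in\T$; this is the condition $Q^2$. With the channels above, any randomized circuit with private inputs and outputs can be evaluated securely against an unbounded active adversary who controls the complement of a member of $\T$. Output delivery is guaranteed, the statistical error relative to a trusted evaluator is $2^{-\lambda}$, and the time is polynomial in $n$, $|\T|$, $\lambda$ and the size of the circuit.
\end{fact}

\begin{fact}[Emptiness of probabilistic automata~\cite{NH}; see {\cite[Theorem 1]{Rote}}]\label{fact:pfa}
Given rational column-stochastic $d\times d$ matrices $L_1,L_2$, a rational probability vector $z_0$, and a rational linear form $g$, it is undecidable whether
\begin{equation}\label{eq:pfa}
g(L_{i_m}\cdots L_{i_1}z_0)\le0\quad\text{for all $m\ge0$ and all $i_1,\dots,i_m\in\{1,2\}$.}
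\end{equation}
\end{fact}

A \emph{two-prover game} $G$ consists of a rational distribution $\pi$ on a finite set of question pairs $(x,y)$, a finite answer set $\Sigma$, and winning sets $W_{xy}\subseteq\Sigma^2$. Its classical value $\val(G)$ is the best winning probability for two provers who share randomness and see one question each. Its entangled value $\val^*(G)$ is the supremum of
\[
\E_{x,y}\sum_{(\alpha,\beta)\in W_{xy}}\ip{\phi}{(X^x_\alpha\otimes Y^y_\beta)\phi}
\]
over unit vectors $\phi$ in finite-dimensional tensor products and positive semidefinite operators with $\sum_\alpha X^x_\alpha=I$ and $\sum_\beta Y^y_\beta=I$. The supremum is unchanged if the operators must be projections, or if the sums need only be at most $I$.

\begin{fact}[$\mathsf{MIP}^*=\mathsf{RE}$~\cite{JNVWY}]\label{fact:mip}
From a Turing machine one can compute a game $G$ such that $\val^*(G)=1$ if the machine halts, and $\val^*(G)\le1/2$ otherwise.
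\end{fact}

\subsection{Conventions for the Reductions}\label{sec:conv}

All our games have the same shape. After $T$ is drawn, chance deals private inputs, the players talk, and everyone acts once, simultaneously. A \pmax-player observes only its membership and its input. Unspecified inputs are blank. The adversary's observations and action are assigned to one of its players.

We list a few teams and a payoff for each; all other teams get payoff $0$. The \emph{score} is the sum, over the listed teams $T$, of the expected payoff given $T$. We multiply the payoff of $T$ by $\kappa/D(T)$, where the rational $\kappa>0$ depends only on $D$ and on a bound for the payoffs. This puts utilities in $[-1,1]$ and makes the value $\kappa$ times the \emph{optimal score}, the supremum of the scores that \pmax{} can guarantee.

Fix $M$, $R$ and a profile $\sigma$. We take $\sigma$ to be behavioral, by Kuhn's theorem, and extend it arbitrarily where it is undefined. A \emph{transcript} is a tuple $\tau=(\tau_0,(\tau_e)_e)$, where $\tau_0$ records everything public and $\tau_e$ records the private messages of the pair $e$. If all $n$ players follow $\sigma$ on an input vector $\omega$, then $\tau$ has probability
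\begin{equation}\label{eq:prod}
P_\omega(\tau)=\prod_{i=1}^nF_i\big(\omega_i,\tau_0,(\tau_e)_{e\ni i}\big),
\end{equation}
where $F_i$ is the product of the probabilities of player $i$'s messages. Given $\omega$ and $\tau$, the final actions are independent, and the law of each depends only on that player's input and view.

The \emph{interior} of a set $T$ is $(\tau_e)_{e\subseteq T}$. Its \emph{boundary} consists of $\tau_0$ and the $\tau_e$ with $|e\cap T|=1$. When the team is $T$, the adversary sees the whole transcript except the interior of $T$. Let $\Delta_T(\omega,\omega')$ be the total variation distance between the laws of this visible part under $P_\omega$ and $P_{\omega'}$.

As in~\cite{CZFGS}, the adversary can \emph{imitate}, that is, run $\sigma$ for its own players on inputs that it chooses. In a \emph{secrecy test with stake $\Lambda$} for $T$, chance draws input vectors $\omega,\omega'$ that agree outside $T$ and shows both to the adversary. It picks one by a fair coin and deals it to the members of $T$. The adversary's action is a guess of the coin, and the payoff is $-\Lambda$ if the guess is right and $\Lambda$ otherwise. By imitating, the adversary holds the expected payoff to $-\Lambda\,\E\,\Delta_T(\omega,\omega')$.

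\section{Computing Hidden-Role Values}

This section states the results, which are summarized in Table~\ref{tab}. Running times omit factors polynomial in the input length.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\bf Teams & \bf Exact value & \bf Small constant error\\\hline
$k<n/2$ & P~\cite{CZFGS} & P~\cite{CZFGS}\\
Transitive & P & P\\
Not transitive (possible once $k\ge n/2$, $n\ge2$) & undecidable & NP-hard\\
Relay pattern (possible once $k\ge n/2+1$, $n\ge6$) & undecidable & RE-complete
\end{tabular}
\caption{Complexity for a fixed team distribution. The last three rows are proved here.}\label{tab}
\end{table}

\subsection{Exact Values}

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $D$ be a team distribution with support $\T$.
\begin{enumerate}
\item[(a)] If $\T$ is transitive, every game with distribution $D$ satisfies $\CVal(\Gamma)=\CVal(\Gamma^*)$. The value is computable exactly in time $|H|^{O(k)}$. An $\eps$-equilibrium can be computed and executed in time polynomial in $|H|^{k+1}$ and $\log(1/\eps)$.
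\item[(b)] If $\T$ is not transitive, then $\Exact(D)$ is undecidable, $\Gap_\eps(D)$ is NP-hard for some constant $\eps>0$, and some game with distribution $D$ has $\CVal(\Gamma)<\CVal(\Gamma^*)$.
\end{enumerate}
\end{theorem}

For example, if \pmax{} is a uniformly random set of $h$ players, case (b) holds exactly when $2\le h\le n/2$.

Part (a) is proved in Appendix~\ref{app:pos}. Undecidability is proved in Appendix~\ref{app:exact}, and the other two claims in Section~\ref{sec:example}. In case (b) we fix teams $T_a,T_{ab},T_b\in\T$ and players $a$ (Alice) and $b$ (Bob) with
\begin{equation}\label{eq:triple}
T_a\cap T_b=\emptyset,\qquad a\in T_a\cap T_{ab},\qquad b\in T_b\cap T_{ab}.
\end{equation}
The team $T_{ab}$ rewards Alice and Bob for cooperating, while $T_a$ and $T_b$ control what each may reveal to the other.

\subsection{Approximate Values}

\begin{definition}
The family $\T$ contains a \emph{relay pattern} if the following holds after renumbering the players. There are disjoint sets $A\ni a$ and $B\ni b$, both disjoint from $\{1,2,3,4\}$, such that $\T$ contains the eight teams
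\[
A_p=A\cup\{p\},\qquad B_p=B\cup\{p\}\qquad(p=1,2,3,4),
\]
and a team $T_*\supseteq\{a,b,1,2,3,4\}$. Players $1,\dots,4$ are the \emph{relays}.
\end{definition}

For $n\ge6$, taking $|A|=|B|=\lfloor n/2\rfloor-2$ and $T_*=[n]$ gives a relay pattern with $k=\lceil n/2\rceil+1$. The uniform distribution on teams of size $h$ contains one whenever $6\le h\le n/2-1$.

\begin{theorem}[Main theorem]\label{thm:re}
If the support of $D$ contains a relay pattern, there is a constant $\eps>0$ such that $\Gap_\eps(D)$ is RE-complete. Hence no algorithm finds an $(\eps/2)$-equilibrium of every game with distribution $D$, and no computable function of the game bounds the parameters $M,R$ that such an equilibrium needs.
\end{theorem}

The proof is deferred to Appendix~\ref{app:re}; here is the idea. Write each transcript distribution as the unit vector $\sqrt{P_\omega}$. If a team hides a change in its inputs, that change is carried out by an orthogonal operator on the team's interior. Operators of disjoint teams commute. Alice must hide her input in two different teams, which gives two operators, and their quotient plays the part of the first prover. Bob supplies the second prover in the same way. Conversely, Alice and Bob can use an entangled strategy by secret-sharing classical descriptions of its matrices among the relays. This takes only two rounds, so the hardness persists if $R=2$ is imposed.

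\subsection{Dependence on the Number of Adversaries}

\begin{proposition}\label{prop:eth}
Consider games with $k<n/2$, where $n$ is part of the input. Distinguishing $\CVal(\Gamma)=1$ from $\CVal(\Gamma)\le1-1/|H|$ is coNP-hard. Under the exponential time hypothesis, it cannot be done in time $f(k)|H|^{o(k)}$ for any computable $f$.
\end{proposition}

The proof is in Appendix~\ref{app:eth}.

\section{Worked Example}\label{sec:example}

We show how secrecy tests make communication useless. They adapt to private channels the non-leakage payoffs in~\cite[Theorem 4.5]{CZFGS}. Assume~\eqref{eq:triple}, let $G$ be a two-prover game, and fix questions $x_0,y_0$. Chance draws $(x,y)\sim\pi$. Only Alice and Bob have inputs.
\begin{itemize}
\item Team $T_{ab}$: they receive $x$ and $y$ and each gives an answer. The payoff is $1$ if they win $G$, and $0$ otherwise.
\item Team $T_a$: a secrecy test with stake $1$ between $(x,y)$ and $(x_0,y)$.
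\item Team $T_b$: a secrecy test with stake $1$ between $(x_0,y)$ and $(x_0,y_0)$.
\end{itemize}

\begin{proposition}
The optimal score of this game is $\val(G)$.
\end{proposition}

\begin{proof}
(\emph{Lower bound}) Alice and Bob send constant messages and use optimal deterministic strategies for $G$.

(\emph{Upper bound}) Let the adversary imitate. Let $c$ be the boundary of $T_a$, and let $\mu_{xy}$ be its law on inputs $(x,y)$. The adversary sees $c$ in both secrecy tests. By the triangle inequality, these tests together pay at most $-\delta$, where $\delta=\E\,d_{\rm TV}(\mu_{xy},\mu_{x_0y_0})$.

By~\eqref{eq:prod}, the two answers are independent given $(x,y,c)$, with laws that depend only on $(x,c)$ and $(y,c)$ respectively. Drawing $c$ from $\mu_{x_0y_0}$ instead of $\mu_{xy}$ therefore gives a classical strategy for $G$. So $T_{ab}$ earns at most $\val(G)+\delta$.
\end{proof}

By the PCP theorem~\cite{AS,ALMSS}, approximating $\val(G)$ to within some constant is NP-hard. This gives the NP-hardness in Theorem~\ref{thm:dich}(b).

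Now let $G$ be the CHSH game: questions are uniform bits, and the answers must satisfy $\alpha\oplus\beta=xy$. Then $\val(G)=3/4$. A mediator can collect $x$ and $y$ and return a uniformly random winning pair, one bit to each player. Each bit alone is uniform, so both secrecy tests pay $0$ and the score is $1$. Thus the mediator strictly helps.

\section{Conclusions and Future Research}

The minority assumption of~\cite{CZFGS} can be replaced by transitivity, and by no weaker condition on the teams. In general the value cannot even be approximated. Two questions remain.
\begin{enumerate}
\item Our classification is complete for exact computation and, unless $\mathsf P=\mathsf{NP}$, for efficient approximation. It is not complete for approximation in unbounded time. For non-transitive families with no relay pattern, including those with $k=\lceil n/2\rceil$, we prove only that approximation is NP-hard. Is it computable there?
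\item With public communication only, the exact problem is undecidable already in $2$-vs-$1$ games with public roles (see the end of Appendix~\ref{app:exact}). Can the value always be approximated in that model?
\end{enumerate}

\appendix

\section{Simulating a Mediator and Proof of Theorem~\ref{thm:dich}(a)}\label{app:pos}

A mediator can be ignored, so $\CVal(\Gamma)\le\CVal(\Gamma^*)$. For the converse, fix the optimal mediator of Fact~\ref{fact:med}. At each step it maps its state and the players' reports to a new state and recommendations.

Suppose first that $\T$ satisfies $Q^2$. Following~\cite[Appendix B]{CZFGS}, we evaluate each step securely, here by Fact~\ref{fact:mpc}, and keep the state secret-shared between steps. The circuit splits the state into uniformly random strings $(s_T)_{T\in\T}$ whose XOR is the state. The share of player $i$ is $(s_T)_{T\ni i}$. For every ordered pair $(i,j)$, the circuit also gives $i$ a one-time authentication tag for its share, with forgery probability $2^{-\lambda}$, and gives the independent key to $j$. The adversary lacks the string of the true team, so it learns nothing about the state.

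At the next step the players submit their shares, tags and keys. The circuit finds a team $T'\in\T$ in which every member's share is accepted by every member's key. The true team qualifies. Any qualifying $T'$ contains a \pmax-player, so all its shares are genuine except with probability $n^22^{-\lambda}$. Since $T'$ meets every team, its shares include every $s_T$, and the circuit recovers the state.

Errors add over the at most $|H|$ steps. With $\lambda=O(\log(n|H|/\eps))$, and the mediator's probabilities sampled to matching precision, every attack on this protocol is matched to within $\eps$ in utility by an attack on the mediator.

Now let $\T$ be transitive. Meeting is then an equivalence relation on the nonempty teams. Each class satisfies $Q^2$, and each player occurs in the teams of at most one class. Build the protocol above for each class, using the same mediator, and let each \pmax-player run the protocol of its class. All \pmax-players then run the same protocol, and it is secure for the true team. If the team is empty, there is nothing to simulate. Hence $\CVal(\Gamma)\ge\CVal(\Gamma^*)-\eps$ for every $\eps>0$. The time bounds follow from Facts~\ref{fact:med} and~\ref{fact:mpc}, since $|\T|\le|H|$. \qed

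\section{Undecidability of the Exact Value}\label{app:exact}

Let $P$ and $Q$ be simplices. A function on $P\times Q$ is \emph{bi-convex} if it is convex in each argument separately. The \emph{hull} of a finite set $S\subseteq P\times Q$ is the compact set
\[
K=\{\zeta\in P\times Q:\ \Phi(\zeta)\le0\text{ for every continuous bi-convex $\Phi$ with $\Phi\le0$ on $S$}\}.
\]
We reduce the problem in Fact~\ref{fact:pfa} to membership in $K$, and membership to $\Exact(D)$. The link between conversations and bi-convexity is due to Aumann and Hart~\cite{AH}.

\subsection{Encoding an Automaton in a Hull}

We need a form of the known locality property of such hulls~\cite{MP,Kir}.

\begin{lemma}\label{lem:local}
Let $K=X\cup X'$ with $X,X'$ closed. If a continuous bi-convex function $\Phi$ is at most $0$ on $X\cap(S\cup X')$, then it is at most $0$ on $X$.
\end{lemma}

\begin{proof}
Suppose $\Phi(\zeta)=2c>0$ for some $\zeta\in X$. The compact sets $X\cap\{\Phi\ge c\}$ and $S\cup X'$ are disjoint. Choose a relatively open set $O\subseteq P\times Q$ that contains the first and whose closure misses the second. Then the compact set $\partial O\cap\{\Phi\ge c\}$ misses $K$.

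At each point of this set, some continuous bi-convex function is positive while being at most $0$ on $S$. Take the maximum of $0$ and finitely many of these functions, and scale it. This gives a continuous bi-convex $\Psi\ge0$ that vanishes on $S$ and exceeds $\Phi-c$ on $\partial O$.

Define $\Theta=\max(\Psi,\Phi-c)$ on $O$ and $\Theta=\Psi$ elsewhere. Near $\partial O$ we have $\Theta=\Psi$. So $\Theta$ is continuous and locally bi-convex, hence bi-convex. It vanishes on $S$ and is positive at $\zeta\in K$, a contradiction.
\end{proof}

Take an instance of Fact~\ref{fact:pfa}. We may assume $g(z_0)\le0$. Let $Z$ be the polytope of probability vectors $z\in\R^d$ with $g(z)\le0$.

Consider the directed graph on $\mathbb Z_5$ with arcs $e=(u,u+i)$ for $i=1,2$, and put $L_e=L_i$. Any two vertices are joined by exactly one arc. Let $P$ consist of the vectors $p=(p_u)_{u\in\mathbb Z_5}$, with blocks $p_u\in\R^d$, whose coordinates sum to $1$ and are all at least $-1$. Define $Q\subseteq\R^{10}$ by the same conditions, with one coordinate for each arc. Both are simplices. Write $[z]_u$ for the vector with $z$ in block $u$ and zeros elsewhere, and $\one_e$ for the unit vector of arc $e$.

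For each arc $e=(u,v)$ and each vertex $z$ of $Z$, put into $S$ the two points
\begin{equation}\label{eq:S}
\big(2[z]_u-[L_ez]_v,\ \one_e\big)\qquad\text{and}\qquad\big([z]_v,\ 3\cdot\one_e-\one_{e'}-\one_{e''}\big),
\end{equation}
where $e',e''$ are the arcs leaving $v$. We call these points of the first and second kind. Let $p^0=[z_0]_0$, and let $q^0$ be the average of $\one_e$ over the two arcs leaving $0$.

\begin{lemma}\label{lem:hull}
If $(p^0,q^0)\in K$, then~\eqref{eq:pfa} holds.
\end{lemma}

\begin{proof}
We repeatedly use that a nonnegative convex function of $p$ times a nonnegative convex function of $q$ is bi-convex. We write $r_+=\max(r,0)$.

If $u$ is not an endpoint of $e$, then $\|p_u\|\,|q_e|$ vanishes on $S$, and hence on $K$. So at a point of $K$ where $p$ has two nonzero blocks, $q=\one_e$ for the arc $e$ joining them. Therefore $K$ is the union of the closed pieces
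\[
K_u=\{(p,q)\in K: p\text{ is supported on block }u\},\qquad K_e=\{(p,q)\in K:q=\one_e\}.
\]
Two distinct pieces can meet only if they belong to an arc and one of its endpoints.

Call a linear form $f$ \emph{valid} for $e=(u,v)$ if $f(p_u)\le0$ at every $(p,q)\in K_u$ with $q_e>0$. The function $g(p_u)_+\,(q_e)_+$ vanishes on $S$, so $g$ is valid for every arc.

We claim that if $f$ is valid for an arc $e'$ leaving $v$, then $f\circ L_e$ is valid for $e=(u,v)$. Note that $u$ is not an endpoint of $e'$. Put
\[
\varphi(p)=f(L_ep_u)+2f(p_v),\qquad \chi(q)=q_e+3q_{e'},\qquad \Phi=\varphi_+\,\chi_+ .
\]
Let $X=K_u\cup K_e\cup K_v$, and let $X'$ be the union of the other pieces. We check that $\Phi=0$ on $X\cap(S\cup X')$.
\begin{itemize}
\item A point of the first kind in $X$ belongs to the arc $e$, and there $\varphi=0$.
\item A point of the second kind in $X$ lies in $K_u$, where $\chi=-1$, or in $K_v$, where $\chi=q_e-3\le0$.
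\item A point of $X\cap X'$ has $q=\one_{\tilde e}$ for some arc $\tilde e\ne e$. If $\tilde e\ne e'$, then $\chi=0$. If $\tilde e=e'$, the point lies in $K_v$, and $\varphi=2f(p_v)\le0$ by validity.
\end{itemize}
By Lemma~\ref{lem:local}, $\Phi=0$ on $X$. At a point of $K_u$ with $q_e>0$ we have $q_{e'}=0$ and $p_v=0$. Thus $\chi>0$, which forces $f(L_ep_u)\le0$. This proves the claim.

Given a word, follow the path from $0$ that spells it, and then one more arc. Applying the claim backwards along this path shows that $g\circ L_{i_m}\cdots L_{i_1}$ is valid for its first arc. Evaluating at $(p^0,q^0)$ gives~\eqref{eq:pfa}.
\end{proof}

\subsection{The Game}

Assume~\eqref{eq:triple}. Alice's input is a random vertex $x$ of $P$ with mean $p^0$. Bob's is an independent random vertex $y$ of $Q$ with mean $q^0$. Each of them either passes or names a point $s=(p^s,q^s)\in S$.
\begin{itemize}
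\item Team $T_{ab}$: the payoff is $0$ if they name the same point, and $-1$ otherwise.
\item Team $T_a$: the adversary picks a vector $\theta_s$ of signs for each $s\in S$. The payoff is $\ip{\theta_s}{x-p^s}$ if Alice names $s$, and $0$ if she passes.
\item Team $T_b$: the same, with Bob and $y-q^s$.
\end{itemize}
The next lemma and Fact~\ref{fact:pfa} show that $\Exact(D)$ is undecidable.

\begin{lemma}
The value of this game is at least $0$ if and only if~\eqref{eq:pfa} holds.
\end{lemma}

\begin{proof}
(\emph{If}) Identify points of $P$ with distributions on its vertices. Suppose that the current posterior of $x$ is $p=\sum_j\lambda_jp^j$, a convex combination of points of $P$. Alice can \emph{split} $p$ by broadcasting $j$ with probability $\lambda_jp^j(x)/p(x)$. The posterior becomes $p^j$ with probability $\lambda_j$. Bob can split $q$ in the same way.

Bob first splits $q^0$ into its two unit vectors. From a state $([z]_u,\one_e)$ with $e=(u,v)$, Alice splits
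\[
[z]_u=\tfrac12\big(2[z]_u-[L_ez]_v\big)+\tfrac12[L_ez]_v .
\]
After the second outcome, Bob splits
\[
\one_e=\tfrac13\big(3\cdot\one_e-\one_{e'}-\one_{e''}\big)+\tfrac13\one_{e'}+\tfrac13\one_{e''} .
\]
After either of the last two outcomes, the cycle repeats. By~\eqref{eq:pfa}, both $z$ and $L_ez$ always lie in $Z$. So after the first outcome of either split, Alice can split once more, along vertices of $Z$, to reach a point of~\eqref{eq:S}. Both then name that point. After $m$ complete cycles they pass. They ignore all other players, and read an illegal message as a fixed legal one.

Team $T_{ab}$ earns $-3^{-m}$. For team $T_a$, the adversary's messages depend on $x$ only through Alice's broadcasts. So whenever she names $s$, the posterior mean of $x$ given the adversary's view is $p^s$, and the expected payoff is $0$. The same holds for $T_b$. Now let $m\to\infty$.

(\emph{Only if}) Take a profile that guarantees score $-\delta$. Let the adversary imitate, sampling a missing input from its prior. The inputs, the transcript, and the real or simulated actions $s_a,s_b$ then have the same joint law for all three teams. Let $c$ be the boundary of $T_a$, and put $p(c)=\E[x\mid c]$ and $q(c)=\E[y\mid c]$. By~\eqref{eq:prod}, $(x,s_a)$ and $(y,s_b)$ are independent given $c$.

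Reveal $c$ round by round, in each round first the part sent from $T_a$ and then the rest. The product form~\eqref{eq:prod} holds for every prefix, so each step changes only one of the two posterior means. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Phi(p^0,q^0)\le\E\,\Phi(p(c),q(c))\quad\text{for every bi-convex }\Phi .
\end{equation}

The adversary sees $c$ when the team is $T_a$ or $T_b$. If it chooses the best signs given $c$, all three payoffs are nonpositive, so each is at least $-\delta$. Hence
\[
\Pr[s_a=s_b\in S]\ge1-\delta,\qquad \E\sum_{s\in S}\big\|\E[1_{\{s_a=s\}}(x-p^s)\mid c]\big\|_1\le\delta,
\]
and likewise for Bob. Let $s(c)\in S$ maximize $\Pr[s_a=s\mid c]$. By conditional independence, this maximum is at least $\Pr[s_a=s_b\in S\mid c]$. So $\Pr[s_a\ne s(c)]\le\delta$ and $\Pr[s_b\ne s(c)]\le2\delta$. Separating the cases $s_a=s(c)$ and $s_a\ne s(c)$ gives $\E\|p(c)-p^{s(c)}\|_1=O(\delta)$, and similarly for $q$. The constants depend only on $P$ and $Q$.

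Thus the expected distance from $(p(c),q(c))$ to $S$ tends to $0$ with $\delta$. If $\Phi$ is continuous, bi-convex and at most $0$ on $S$, then~\eqref{eq:jensen} and uniform continuity give $\Phi(p^0,q^0)\le0$. So $(p^0,q^0)\in K$, and Lemma~\ref{lem:hull} applies.
\end{proof}

The protocol above uses only broadcast. With public communication, we may therefore make Alice and Bob a publicly known team, let a third player choose both families of signs, and add the three payoffs. The same proof shows that the exact value problem is undecidable for these $2$-vs-$1$ games.

\section{Proof of Theorem~\ref{thm:re}}\label{app:re}

The problem is in RE: enumerate $M$, $R$ and all rational profiles, compute the adversary's best response to each, and accept if some profile guarantees more than $v-\eps$.

For hardness, we compute from a two-prover game $G$ a hidden-role game whose payoffs are bounded by an absolute constant. Its optimal score is at least $0.9$ if $\val^*(G)=1$, and at most $0.8$ if $\val^*(G)\le1/2$. Fact~\ref{fact:mip} then gives hardness with $\eps=\kappa/10$. The last sentence of the theorem follows, because the guarantee of a given profile is computable, and for bounded $M,R$ the best guarantee can be approximated by a grid search.

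\subsection{The Game}

Chance draws $(x,y)\sim\pi$ and independent uniform functions $f,g:\Sigma\to\{\pm1\}$. Put $\xi=(x,f)$, $\eta=(y,g)$ and $w=(\xi,\eta)$. Let $N$ be the number of possible values of $w$.

\paragraph{Actions.}
A \emph{table} in a real inner product space is a family $t$ of vectors of norm at most $1$. It has one entry $t(*)$, and an entry $t(w)$ for each $w$, of the form
\begin{equation}\label{eq:table}
t(w)=\sum_{(\alpha,\beta)\in W_{xy}}f(\alpha)g(\beta)\,t^{xy}_{\alpha\beta}
\end{equation}
for some vectors $t^{xy}_{\alpha\beta}$ that do not depend on $f,g$. The functions $f(\alpha)g(\beta)$ are orthonormal, so for all $x,y$,
\begin{equation}\label{eq:parseval}
\sum_{(\alpha,\beta)\in W_{xy}}\|t^{xy}_{\alpha\beta}\|^2=\E_{f,g}\|t(w)\|^2\le1 .
\end{equation}
Let $\gamma=1/200$ and $\ell=2(2N+3)/\gamma^3$. Give families of vectors the norm $\max_j\|t(j)\|$. The tables in $\R^\ell$ form the unit ball of a rational subspace, so we can compute a finite $\gamma$-net of rational tables. Alice and Bob each play an element of this net. We call their actions $t_a$ and $t_b$.

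\paragraph{Inputs.}
Alice receives $\xi$ or a dummy symbol $0$. Bob receives $\eta$ or $0$. Each relay receives \emph{on} or \emph{off}. For fixed $w$, these input vectors form a six-dimensional cube.

\paragraph{Secrecy tests.}
Each of the eight teams $A_p,B_p$ \emph{guards} some edges of the cube:
\begin{itemize}
\item $A_p$, for $p=1,2$, guards the edges that change Alice's input while relay $p$ is off.
\item $B_p$, for $p=3,4$, guards the edges that change Bob's input while relay $p$ is off.
\item $B_p$, for $p=1,2$, and $A_p$, for $p=3,4$, guard the edges that change the input of relay $p$.
\end{itemize}
Each of these teams faces a secrecy test with stake $\Lambda$ on a uniformly random edge that it guards. The absolute constant $\Lambda$ is chosen below.

\paragraph{Team $T_*$.}
Chance picks one of the following three rows uniformly, and its payoff is multiplied by $3$.
\begin{center}
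\begin{tabular}{c|c|c|c|l}
Test & Alice & Bob & Relays on & Payoff\\\hline
I & $0$ & $\eta$ & $1,3$ & $-\Lambda\|t_a(*)-t_b(*)\|^2$\\
II & $\xi$ & $0$ & $2,4$ & $-\Lambda\|t_a(w)-t_b(w)\|^2$\\
III & $\xi$ & $\eta$ & $1,4$ & $\ip{t_b(*)}{t_a(w)}$
\end{tabular}
\end{center}

\subsection{From Entangled Strategies to Protocols}

\begin{lemma}
If $\val^*(G)=1$, a two-round protocol guarantees score at least $0.9$.
\end{lemma}

\begin{proof}
Take a unit vector $\phi\in\mathbb C^d\otimes\mathbb C^d$ and projective measurements $X^x_\alpha,Y^y_\beta$ that win with probability at least $1-\gamma$. Regard $\mathbb C^d\otimes\mathbb C^d$ as $\R^{2d^2}$, with the real part of the inner product. Define the unitaries
\[
U_\xi=\sum_\alpha f(\alpha)X^x_\alpha,\qquad V_\eta=\sum_\beta g(\beta)Y^y_\beta,\qquad U_0=V_0=I .
\]
Put $t(*)=\phi$ and $t^{xy}_{\alpha\beta}=(X^x_\alpha\otimes Y^y_\beta)\phi$. For fixed $x,y$ the latter vectors are orthogonal and sum to $\phi$. Hence~\eqref{eq:table} defines a table $t$, and
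\begin{equation}\label{eq:ideal}
\E_w\ip{(U_\xi\otimes V_\eta)\,t(*)}{t(w)}=\E_{x,y}\sum_{(\alpha,\beta)\in W_{xy}}\|t^{xy}_{\alpha\beta}\|^2\ge1-\gamma .
\end{equation}

The protocol masks each unitary by a random group element, in the manner of Kilian~\cite{Kil}. Let $[\,\cdot\,]$ be a fixed measurable rounding of the unitary group to a finite $\gamma$-net in operator norm. Let $\xi'$ and $\eta'$ be the inputs of Alice and Bob.
\begin{enumerate}
\item Alice draws a Haar-random unitary $O$. She sends $u_1=[OU_{\xi'}]$ to relay $1$ and $u_2=[O]$ to relay $2$. Bob likewise draws $O'$, and sends $v_3=[O'V_{\eta'}]$ to relay $3$ and $v_4=[O']$ to relay $4$. Alice also broadcasts an $\ell\times2d^2$ matrix $J$ of independent uniform entries $\pm1/\sqrt\ell$.
\item Relays $1,2$ write privately to Bob, and relays $3,4$ to Alice. A relay that is on and has received a legal message forwards it. Otherwise it sends a fixed blank message.
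\item If exactly one matrix is forwarded to Alice, she matches it with one of her own to obtain $(u,v)=(u_1,v_3)$ or $(u,v)=(u_2,v_4)$. She applies $J(u\otimes v)$ to every entry of $t$, and plays the nearest element of the net, with a fixed rule for ties. Otherwise she plays arbitrarily. Bob does the same.
\end{enumerate}
All messages lie in a finite set, and the pattern of channel use is fixed.

Every secrecy test pays $0$, whatever the adversary does. For $A_p$ with $p\in\{1,2\}$, relay $p$ is off. So the adversary sees only one of $u_1,u_2$, whose law does not depend on Alice's input, by the invariance of Haar measure. For $B_p$ with $p\in\{1,2\}$, the input of relay $p$ affects only a private message to Bob, who sends nothing that depends on it. The other four teams are symmetric.

For team $T_*$, all six participants are honest and ignore everyone else. In tests I and II, Alice and Bob use the same pair $(u,v)$, so the payoff is $0$. In test III, Bob uses $(u_1,v_3)$ and Alice uses $(u_2,v_4)$. Without $J$ and the roundings, the common factor $O\otimes O'$ would cancel and the payoff would be~\eqref{eq:ideal}. There are three sources of error.
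\begin{itemize}
\item Rounding the unitaries changes the inner product by at most $4\gamma$.
\item For vectors $z,z'$ of norm at most $1$, $\ip{Jz}{Jz'}$ has mean $\ip z{z'}$ and variance at most $2/\ell$. By Chebyshev's inequality, with probability at least $1-\gamma$ the matrix $J$ preserves the tested inner product and all $2(N+1)$ squared norms to within $\gamma$. This step costs at most $3\gamma$ in expectation.
\item On that event, each projected family divided by $1+\gamma$ is a table, so each projected family is within $2\gamma$ of the net. Rounding to the net costs at most $5\gamma$.
\end{itemize}
The score is therefore at least $1-13\gamma>0.9$.
\end{proof}

\subsection{Operators on Transcripts}

Fix any $M$, $R$ and profile $\sigma$. Let $\Hil$ be the Euclidean space of real functions of $\tau=(\tau_0,(\tau_e)_e)$, where the components range over a full finite Cartesian product. Put $\psi_\omega=\sqrt{P_\omega}$, a unit vector in $\Hil$.

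A set $T$ and its complement $\bar T$ have the same boundary. Hence
\begin{equation}\label{eq:blocks}
\Hil=\bigoplus_c\Hil_T\otimes\Hil_{\bar T},
\end{equation}
where $c$ ranges over the values of the boundary, and $\Hil_T,\Hil_{\bar T}$ are the spaces of functions of the two interiors. Let $\Alg_T$ be the algebra of operators of the form $\bigoplus_cE_c\otimes I$. These are the operators that alter only the interior of $T$ and read only its interior and boundary. The following properties are immediate.
\begin{itemize}
\item $\Alg_T$ is closed under adjoints, and contains multiplication by any function of the view of a member of $T$.
\item If $T\subseteq T'$, then $\Alg_T\subseteq\Alg_{T'}$.
\item $\Alg_T$ commutes with $\Alg_{\bar T}$, and hence with $\Alg_{T'}$ whenever $T\cap T'=\emptyset$.
\end{itemize}

The next lemma is a classical form of the argument against quantum bit commitment~\cite{May,LC}. Square roots of transcript probabilities are also a standard tool in communication complexity~\cite{BJKS}.

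\begin{lemma}\label{lem:uhl}
Fix two assignments of inputs to the members of $T$. There is an orthogonal operator $E\in\Alg_T$ such that
\[
\|E\psi_\omega-\psi_{\omega'}\|^2\le2\Delta_T(\omega,\omega')
\]
for all $\omega,\omega'$ that extend the respective assignments and agree outside $T$.
\end{lemma}

\begin{proof}
By~\eqref{eq:prod}, block $c$ of $\psi_\omega$ is $h_c\otimes o_c$ and block $c$ of $\psi_{\omega'}$ is $h'_c\otimes o_c$. Here $h_c$ and $h'_c$ depend only on the two assignments. Choose an orthogonal $E_c$ that maps $h_c$ to a positive multiple of $h'_c$, or $E_c=I$ if either is zero. Put $E=\bigoplus_cE_c\otimes I$.

The adversary sees $c$ and the interior $\rho$ of $\bar T$. This pair has probability $P_\omega(c,\rho)=\|h_c\|^2o_c(\rho)^2$, and similarly for $\omega'$. So
\[
\|E\psi_\omega-\psi_{\omega'}\|^2=\sum_c(\|h_c\|-\|h'_c\|)^2\|o_c\|^2=\sum_{c,\rho}\Big(\sqrt{P_\omega(c,\rho)}-\sqrt{P_{\omega'}(c,\rho)}\Big)^2 .
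\]
The lemma follows from $(\sqrt r-\sqrt s)^2\le|r-s|$.
\end{proof}

\subsection{From Protocols to Entangled Strategies}

Let the adversary imitate. Let $r$ be the expected inner product in test III. Let $\delta$ be the sum of the expected squared distances in tests I and II and of $\E_w\Delta_T(\omega,\omega')$ over all eight teams $T$ and all edges $\omega\omega'$ that $T$ guards. Each team guards at most $32$ edges, so the adversary holds the score to at most $r-\Lambda\delta/32$.

\begin{lemma}\label{lem:sound}
There is an absolute constant $C$ such that $r\le\sqrt{\val^*(G)}+C\sqrt\delta$.
\end{lemma}

This lemma completes the proof of Theorem~\ref{thm:re}. Indeed, $C\sqrt\delta-\Lambda\delta/32\le8C^2/\Lambda$. Choose an integer $\Lambda\ge100C^2$. If $\val^*(G)\le1/2$, the score is then at most $\sqrt{1/2}+0.08<0.8$.

\begin{proof}
For vectors that depend on $w$, write $z\approx z'$ if $\E_w\|z-z'\|^2=O(\delta)$ with an absolute constant. This relation is preserved by operators of norm at most $1$, even ones that depend on $w$, and we chain it only a bounded number of times. Throughout, $\xi'\in\{0,\xi\}$ and $\eta'\in\{0,\eta\}$, while $p\in\{1,2\}$ and $q\in\{3,4\}$. Let $\psi_{\xi'\eta'}$ be the vector for inputs $\xi',\eta'$ with all relays off, and let $\psi^{pq}_{\xi'\eta'}$ be the vector with exactly relays $p$ and $q$ on.

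\emph{Step 1: operators from secrecy.}
Lemma~\ref{lem:uhl} gives orthogonal operators $U^p_\xi\in\Alg_{A_p}$ and $V^q_\eta\in\Alg_{B_q}$ with
\begin{equation}\label{eq:UV}
U^p_\xi\psi_{0\eta'}\approx\psi_{\xi\eta'},\qquad V^q_\eta\psi_{\xi'0}\approx\psi_{\xi'\eta} .
\end{equation}
It also gives orthogonal operators $S^p_{\eta'}\in\Alg_{B_p}$ and $S^q_{\xi'}\in\Alg_{A_q}$ that turn on relays $p$ and $q$, so that
\begin{equation}\label{eq:switch}
S^p_{\eta'}S^q_{\xi'}\psi_{\xi'\eta'}\approx\psi^{pq}_{\xi'\eta'} .
\end{equation}
Each operator depends only on its displayed indices, because the operator in Lemma~\ref{lem:uhl} does not depend on inputs outside the team.

\emph{Step 2: operators from actions.}
Alice's expected action, given her input $\xi'$ and her view, is a table by convexity. For an index $j$ of the table, let $m^a_{\xi'}(j):\Hil\to\Hil^\ell$ be multiplication by entry $j$ of this expected action. It has norm at most $1$, and its $\ell$ components lie in $\Alg_{\{a\}}$. Define $m^b_{\eta'}(j)$ for Bob in the same way. Operators on $\Hil$ act on $\Hil^\ell$ componentwise. Put
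\[
Q^p_{\eta'}(j)=(S^p_{\eta'})^*\,m^b_{\eta'}(j)\,S^p_{\eta'},\qquad
Q^q_{\xi'}(j)=(S^q_{\xi'})^*\,m^a_{\xi'}(j)\,S^q_{\xi'} .
\]
Their components lie in $\Alg_{B_p}$ and $\Alg_{A_q}$ respectively. These two algebras commute, since $B_p\cap A_q=\emptyset$. So with $S=S^p_{\eta'}S^q_{\xi'}$, equation~\eqref{eq:switch} gives
\[
S^*m^b_{\eta'}(j)\,\psi^{pq}_{\xi'\eta'}\approx Q^p_{\eta'}(j)\,\psi_{\xi'\eta'},\qquad
S^*m^a_{\xi'}(j)\,\psi^{pq}_{\xi'\eta'}\approx Q^q_{\xi'}(j)\,\psi_{\xi'\eta'}\qquad(j\in\{*,w\}).
\]
Now replace the actions by their expectations given the inputs and the transcript. By Jensen's inequality, this does not increase the squared distances in tests I and II. By conditional independence, it does not change the inner product in test III. Since $S$ is orthogonal, the three tests yield
\begin{align}
Q^1_\eta(*)\,\psi_{0\eta}&\approx Q^3_0(*)\,\psi_{0\eta},\label{eq:I}\\
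Q^4_\xi(w)\,\psi_{\xi0}&\approx Q^2_0(w)\,\psi_{\xi0},\label{eq:II}\\
r&=\E_w\ip{Q^1_\eta(*)\,\psi_{\xi\eta}}{Q^4_\xi(w)\,\psi_{\xi\eta}}+O(\sqrt\delta).\label{eq:III}
\end{align}

\emph{Step 3: removing the inputs.}
Put $\phi=Q^3_0(*)\psi_{00}$ and $t(j)=Q^2_0(j)\psi_{00}$. The vector $\phi$ has norm at most $1$ and does not depend on $w$. The family $t$ is a table in $\Hil^\ell$, because condition~\eqref{eq:table} is linear and $S^2_0$ and $\psi_{00}$ are fixed.

Since $B_1\cap A_2=A_3\cap B_4=\emptyset$, the operator $Q^1$ commutes with $U^2$, and $Q^3$ with $V^4$. By~\eqref{eq:UV}, \eqref{eq:I} and again~\eqref{eq:UV},
\[
Q^1_\eta(*)\psi_{\xi\eta}\approx U^2_\xi\,Q^1_\eta(*)\psi_{0\eta}\approx U^2_\xi\,Q^3_0(*)\psi_{0\eta}\approx U^2_\xi V^4_\eta\,\phi .
\]
Similarly, $A_4\cap B_3=B_2\cap A_1=\emptyset$, so~\eqref{eq:UV} and~\eqref{eq:II} give
\[
Q^4_\xi(w)\psi_{\xi\eta}\approx V^3_\eta\,Q^4_\xi(w)\psi_{\xi0}\approx V^3_\eta\,Q^2_0(w)\psi_{\xi0}\approx V^3_\eta U^1_\xi\,t(w).
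\]
Let $T=A\cup\{1,2\}$. Every $U^p_\xi$ lies in $\Alg_T$ and every $V^q_\eta$ lies in $\Alg_{\bar T}$, so the two families commute. Define the orthogonal operators $\hat U_\xi=(U^1_\xi)^*U^2_\xi$ and $\hat V_\eta=(V^3_\eta)^*V^4_\eta$. Then~\eqref{eq:III} becomes
\begin{equation}\label{eq:form}
r=\E_w\ip{\hat U_\xi\hat V_\eta\,\phi}{t(w)}+O(\sqrt\delta).
\end{equation}

\emph{Step 4: the entangled strategy.}
We decode through Fourier coefficients, as in long-code tests~\cite{Has}. Put
\[
K^x_\alpha=\E_f\big[f(\alpha)\hat U_{(x,f)}\big]\in\Alg_T,\qquad L^y_\beta=\E_g\big[g(\beta)\hat V_{(y,g)}\big]\in\Alg_{\bar T}.
\]
By~\eqref{eq:table}, the Cauchy--Schwarz inequality and~\eqref{eq:parseval}, the main term of~\eqref{eq:form} is
\[
\E_{x,y}\sum_{(\alpha,\beta)\in W_{xy}}\ip{K^x_\alpha L^y_\beta\phi}{t^{xy}_{\alpha\beta}}
\le\Big(\E_{x,y}\sum_{(\alpha,\beta)\in W_{xy}}\|K^x_\alpha L^y_\beta\phi\|^2\Big)^{1/2}.
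\]
Let $X^x_\alpha=(K^x_\alpha)^*K^x_\alpha$ and $Y^y_\beta=(L^y_\beta)^*L^y_\beta$. By commutation, $\|K^x_\alpha L^y_\beta\phi\|^2=\ip{\phi}{X^x_\alpha Y^y_\beta\phi}$. By Bessel's inequality, $\sum_\alpha\|K^x_\alpha z\|^2\le\E_f\|\hat U_{(x,f)}z\|^2=\|z\|^2$ for all $z$. Thus $\sum_\alpha X^x_\alpha\le I$, and likewise $\sum_\beta Y^y_\beta\le I$.

In each block of~\eqref{eq:blocks}, the $X^x_\alpha$ act on the first tensor factor and the $Y^y_\beta$ on the second. So each block of each of the $\ell$ components of $\phi$ is an unnormalized state of a finite-dimensional entangled strategy. Summing over these, the quantity under the square root is at most $\val^*(G)\|\phi\|^2\le\val^*(G)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:eth}}\label{app:eth}

Take a simple graph with $m\ge1$ edges and an integer $s\ge3$. There are $2s$ players. The last $s$ are always on \pmax, and one of them is the judge. Of the first $s$, a uniformly random pair $i<j$ is on \pmax{} and the rest are on \pmin. Thus $k=s-2$. Chance draws a uniformly random oriented edge, and gives its tail to $i$ and its head to $j$. The judge then names a pair from $[s]$. The utility is $0$ if that pair is $\{i,j\}$, and $1$ otherwise. We have $2m\binom s2\le|H|=O(ms^4)$.

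Suppose that there is no $s$-clique. Each of the first $s$ players reports a vertex to the judge, who reads an illegal report as a fixed vertex. Some two reports are not adjacent, and the judge names their senders. They cannot be the honest pair, so the value is $1$.

Suppose that $(v_1,\dots,v_s)$ is a clique. The adversary imitates, giving each of its players $l$ the input $v_l$. With probability $1/(2m)$, independently of the pair, the honest inputs are $(v_i,v_j)$. On this event the judge's view is independent of the pair, so the judge names it with probability $1/\binom s2$. The value is therefore at most $1-1/|H|$.

Deciding whether a graph on $\nu$ vertices has an $s$-clique is NP-hard, and under the exponential time hypothesis it cannot be done in time $f(s)\nu^{o(s)}$~\cite{CHKX}. Both claims follow. \qed

\end{document}
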